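\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\wt}{\operatorname{wt}}

\title{Near-linear polychromatic colorings of shrinkable hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is conjectured that if the large edges in every trace of a hypergraph can be properly $2$-colored, then the edges of size at least $Ck$ can be made to contain each of $k$ colors. We prove this with $k^{1+o(1)}$ in place of $Ck$ for every hypergraph whose edges can be shrunk one vertex at a time. No geometric or self-covering property is assumed. In this generality no bound was known even for $k=3$. The proof constructs an online coloring rule, for a vertex order chosen by a fixed point argument. Consequences include near-linear bounds for quasi-online colorings of wedges and intervals.
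\end{abstract}

\section{Introduction}

A central question about geometric hypergraphs is whether the ability to split a thick covering in two implies the ability to split it into many parts efficiently. In the language of sensor networks, one asks how the lifetime of a network grows with its redundancy. The question makes sense for abstract hypergraphs, and we begin with the definitions. All hypergraphs are finite.

\begin{definition}
The \emph{trace} of $H=(V,E)$ on $X\subseteq V$ has the edges $e\cap X$, $e\in E$. Let $m_k(H)$ be the least $m$ such that every $X\subseteq V$ has a $k$-coloring in which every edge of the trace with at least $m$ vertices contains all $k$ colors.
\end{definition}

\begin{definition}
A hypergraph is \emph{shrinkable} if every edge $e$ with $|e|\ge2$ contains an edge of size $|e|-1$.
\end{definition}

\begin{example}\label{ex}
Points in general position define shrinkable hypergraphs with respect to halfspaces, octants, boxes or squares, as a range can be contracted so that points leave it one by one. An abstract example is given by the paths starting at the root of a tree. Here no edge contains two disjoint edges.
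\end{example}

It is conjectured that a bound on $m_2$ implies a bound on every $m_k$, and even that it implies $m_k=O(k)$; see \cite{PPT} and \cite[Conjecture 2.1 and the discussion after it]{survey}. Berge \cite{Berge} proved this for $m_2=2$. P\'alv\"olgyi \cite{Pal} recently established the fractional version of the linear bound, and showed that $m_3$ can be about $\frac83m_2$.

For some geometric ranges polynomial bounds are known. Their proofs rely on finding many smaller ranges inside a large one \cite{CKMU,self}. In this way one gets $O(k^{5.09})$ for octants \cite{CKMU,more} and $O(k^{8.75})$ for squares \cite{AKV}. The case of octants is the same as coloring wedges quasi-online, which means that an ordered point set is given in advance and the coloring must be valid on all its initial segments \cite{oct}. Keszegh, Lemons and P\'alv\"olgyi \cite{KLP} showed that knowing the future is essential here: no bounded number of colors is enough online.

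Theorem \ref{main} shows that every shrinkable hypergraph with bounded $m_2$ has $m_k\le k^{1+o(1)}$. The exponent is optimal. It is deduced from Theorem \ref{balanced}, which holds for all uniform hypergraphs with bounded $m_2$, shrinkable or not. We do not settle the full conjecture: the factor $k^{o(1)}$ remains, we give no rate for it, and shrinkability is needed to pass from the second theorem to the first.

Despite the lower bound of \cite{KLP}, our coloring is produced by an online rule. The difference is that we choose the order of the vertices, and the rule knows the hypergraph. In Section \ref{online} we show that if all such rules fail, then there is a balanced probability distribution on their failures. In Section \ref{semi} we turn the offline $2$-colorings into a semi-online coloring of a random vertex set, and use it to restrict such distributions. Section \ref{end} shows that none exists.

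Two ideas come from earlier work. The adversary in Lemma \ref{key} is modeled on the tree hypergraph of Pach, Tardos and T\'oth \cite{PTT}. Sampling from dyadic weight classes and paying for their colors by a geometric series, as in Lemma \ref{delay}, also occurs in \cite{Pal}.

\section{Polychromatic coloring of shrinkable hypergraphs}

\begin{theorem}\label{main}
For every $h\ge2$ and $\varepsilon>0$ there is a $C$ such that every shrinkable hypergraph $H$ with $m_2(H)\le h$ satisfies $m_k(H)\le Ck^{1+\varepsilon}$ for all $k$.
\end{theorem}

We prove the following statement, in which the number of colors is fixed.

\begin{theorem}\label{balanced}
Let $h\ge2$, $K\ge K_0(h)$ and $m\ge m_0(h,K)$. Every $m$-uniform hypergraph $H$ with $m_2(H)\le h$ has a $K$-coloring in which every edge has at least $m/(4K\log^{26}K)$ vertices of every color.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
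Put $B=\lceil4K\log^{26}K\rceil$, with $K\ge K_0$ so large that $B\le K^{1+\varepsilon}$. It suffices to show $m_{K^r}(H)\le m_0B^r$ for all $r\ge0$. This is trivial for $r=0$. For $r\ge1$, take any trace and apply Theorem \ref{balanced} to its edges of size exactly $m_0B^r$. Traces of $H$ are shrinkable, so every larger edge contains one of these. Hence each edge of size at least $m_0B^r$ has at least $m_0B^{r-1}$ vertices in each color class. Color the classes by induction, using disjoint sets of colors.
\end{proof}

\begin{corollary}
Points can be $k$-colored so that every octant containing at least $k^{1+o(1)}$ of them contains all colors. The same bound holds for axis-parallel squares, and for quasi-online coloring of wedges and of intervals.
\end{corollary}

\begin{proof}
After a small perturbation, Example \ref{ex} applies. We have $m_2\le9$ for octants \cite{more} and $m_2\le215$ for squares \cite{AKV}. The quasi-online problems reduce to octants \cite{oct,KLP}.
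\end{proof}

The rest of the paper proves Theorem \ref{balanced}. Fix $h$ and a large $K$, and put
\[
\zeta=(\log K)^{-13},\qquad \gamma=\zeta^2/(4K).
\]
Suppose there is a sequence of counterexamples $H=(V,E)$ with $m\to\infty$. Thus under every $K$-coloring some edge has fewer than $\gamma m$ vertices of some color.

All objects below depend on the index in this sequence, unless they are called constants. Limits are taken along a fixed nonprincipal ultrafilter, and $o(1)$, $O(1)$, $\Omega(1)$ mean that the limit is zero, finite, positive. In particular, every nonnegative quantity is either $o(1)$ or $\Omega(1)$.

\section{Online coloring and balanced distributions}\label{online}

\subsection{Frames and failures}

Let $m^{-1/3}\le\alpha\le1$ be a parameter, to be chosen in Section \ref{end}.

\begin{definition}
A \emph{frame} is a linear order $\prec$ of $V$ together with a graph $G$ on $V$ of maximum degree at most $m^2$.

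Given a frame, we decompose each edge $e$. While some neighborhood $N_G(u)$ contains at least $\alpha m$ of the remaining vertices of $e$, remove these vertices as a \emph{big piece}. Then do the same with threshold $m^{2/3}$, obtaining \emph{small pieces}. Denote what is left by $e^\circ$.
\end{definition}

\begin{lemma}\label{default}
For large $m$, every frame has a map $\tau:V\to\{0,\dots,K\}$ such that in every piece $P$ each nonzero value occurs at least $\zeta|P|/(2K)$ times, and at most $2\zeta|P|$ vertices have a nonzero value.
\end{lemma}

\begin{proof}
Choose the values independently, each nonzero value with probability $\zeta/K$. No set of size $2h-1$ is shattered by $H$, so by the Sauer--Shelah lemma there are $m^{O(1)}$ sets $e\cap N_G(u)$ for a given $u$. A piece with center $u$ arises from one of them by deleting the neighborhoods of at most $m^{1/3}$ vertices that share a neighbor with $u$. So there are $\exp(O(m^{1/3}\log m))$ such pieces. By Chernoff's bound, the probability that one of them violates the statement is $\exp(-\Omega(m^{2/3}))$. This event shares variables with at most $m^4$ others, and the Lov\'asz Local Lemma applies.
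\end{proof}

Fix such a $\tau$ for each frame.

\begin{definition}
A \emph{failure} $\omega$ consists of a frame, a coloring $\sigma_\omega:V\to[K]$, an edge $e_\omega$, and a \emph{deficient color} $i_\omega$ that occurs fewer than $\gamma m$ times on $e_\omega$. It is \emph{clustered} if the big pieces of $e_\omega$ cover at least $\zeta m$ vertices, and \emph{diffuse} otherwise. The set $C_\omega$ consists of those $v\in e_\omega$ for which $\sigma_\omega(v)\ne i_\omega$ and
\begin{itemize}
\item in the clustered case, $v$ is in a big piece and $\tau(v)=i_\omega$;
\item in the diffuse case, either $v\in e_\omega^\circ$, or $v$ is in a small piece and $\tau(v)=0$.
\end{itemize}
The \emph{node} $x_\omega(v)$ records the frame, the vertex $v$, and the colors $\sigma_\omega(u)$ for all $u\prec v$.
\end{definition}

By Lemma \ref{default},
\begin{equation}\label{sizes}
|C_\omega|\ge\gamma m\ \text{ if $\omega$ is clustered},\qquad
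|e_\omega\setminus C_\omega|\le4\zeta m\ \text{ if $\omega$ is diffuse}.
\end{equation}

A pair $(\omega,v)$ with $v\in C_\omega$ is an \emph{incidence} at the node $x_\omega(v)$. It \emph{gets} the color $\sigma_\omega(v)$ and \emph{wants} the color $i_\omega$. Under a probability distribution $\mu$ on failures, its mass is $\mu(\omega)$. We call $\mu$ \emph{balanced} if, at every node and for every color $j$, the incidences getting $j$ have the same total mass as those wanting $j$.

\begin{lemma}\label{farkas}
Every frame has a balanced distribution on its failures.
\end{lemma}

\begin{proof}
Take unit vectors $b_{x,j}$ indexed by nodes and colors, and put
\[
z_\omega=\sum_{v\in C_\omega}\bigl(b_{x_\omega(v),\sigma_\omega(v)}-b_{x_\omega(v),i_\omega}\bigr).
\]
We need that $0$ is in the convex hull of these vectors. Otherwise there is a $y$ with $\langle y,z_\omega\rangle<0$ for all $\omega$. Color the vertices online in the order $\prec$, choosing at node $x$ a color $j$ that maximizes $y_{x,j}$. Every failure with this coloring would have $\langle y,z_\omega\rangle\ge0$. So the coloring has no failure, contrary to our assumption.
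\end{proof}

Next we make the frames agree with the distribution. For a probability distribution $\nu$ on $E$, let $w(v)=\nu(v\in e)+1/|V|$, so that $\sum_vw(v)\le2m$. Distinct vertices $u,v$ are \emph{linked} if
\[
1/2<w(u)/w(v)<2\quad\text{and}\quad \nu(u,v\in e)>\max\{w(u),w(v)\}/m.
\]
A vertex is linked to fewer than $m^2$ others. A frame \emph{fits} $\nu$ if $w$ is nonincreasing along $\prec$, the graph $G$ contains all linked pairs, and the weights of any two $G$-adjacent vertices differ by a factor of at most $2$.

\begin{lemma}\label{fixed}
There is a balanced distribution $\mu$ such that all frames in its support fit the distribution of $e_\omega$.
\end{lemma}

\begin{proof}
For each frame $F$ fix $\mu_F$ as in Lemma \ref{farkas}, and let $\nu_F$ be the distribution of its edge. Assign to $\nu$ the convex hull of the $\nu_F$ for which $F$ fits $\nu$. Some frame fits every $\nu$, there are finitely many frames, and each of them fits a closed set of distributions. Kakutani's fixed point theorem thus gives a convex combination $\nu=\sum\lambda_F\nu_F$ over frames fitting $\nu$. Take $\mu=\sum\lambda_F\mu_F$.
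\end{proof}

From now on $\mu$ is this distribution, and $w$ and the linked pairs refer to it.

\subsection{Layers}

The \emph{layer} $V_\ell$ consists of the vertices with $2^{-\ell-1}<w(v)\le2^{-\ell}$. For these we write $\ell(v)=\ell$. Fix an order $<$ of $V$ along which $w$ is nonincreasing. Words such as ``before'' refer to this order. All frames in the support of $\mu$ order the layers in the same way. Therefore
\begin{equation}\label{history}
\begin{gathered}
x_\omega(v)=x_{\omega'}(v)\text{ and }\ell(u)<\ell(v)\quad\text{imply}\\
x_\omega(u)=x_{\omega'}(u)\text{ and }\sigma_\omega(u)=\sigma_{\omega'}(u).
\end{gathered}
\end{equation}

Sets $A_\omega\subseteq e_\omega$ are \emph{spread} if $\E\max_\ell|A_\omega\cap V_\ell|=o(m)$. If they are, then the expected number of pairs in $A_\omega\times e_\omega$ lying in a common layer is $o(m^2)$. So, apart from pairs $(\omega,v)$ of total mass $o(m)$,
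\begin{equation}\label{light}
|e_\omega\cap V_{\ell(v)}|=o(m)\qquad\text{for }v\in A_\omega.
\end{equation}

\begin{lemma}\label{spread}
If the maximum number of linked pairs in any $A_\omega$ is $o(m^2)$, then the sets $A_\omega$ are spread.
\end{lemma}

We use the container theorem \cite[Theorem 2.2]{BMS} (see also \cite{ST}) in the manner of Nenadov and Steger \cite{NS}. It states that for all $h$ and $c,\eta>0$ there is a $C$ with the following property. Let $\mathcal J$ be an $h$-uniform hypergraph with $N$ vertices and $M$ edges, and let $0<p_0<1$. Suppose that for $1\le r\le h$ every $r$-set lies in at most $cp_0^{r-1}M/N$ edges. Let $\mathcal W$ be an upward closed family of vertex sets, each having at least $\eta N$ vertices and spanning at least $\eta M$ edges. Then there is a map $g$ such that every independent set $I$ has a subset $S$ with $|S|\le Cp_0N$, $I\setminus S\subseteq g(S)$ and $g(S)\notin\mathcal W$.

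\begin{proof}[Proof of Lemma \ref{spread}]
Otherwise, for a constant $c>0$ we have $\sum_\ell\mu(|A_\omega\cap V_\ell|\ge cm)\ge c$. Since $\sum_\ell2^{-\ell}|V_\ell|\le4m$, some nonempty layer $U=V_\ell$, of size $N$, satisfies
\[
\mu(|A_\omega\cap U|\ge cm)\ge c2^{-\ell}N/(4m).
\]
Condition on this event, and let $Y$ be a uniformly random $h$-subset of $A_\omega\cap U$. With probability $1-o(1)$ it has no linked pair. If $T$ is an $r$-set with no linked pair, then $\Pr(T\subseteq Y)$ is $O(1/N)$ for $r=1$, and $O(m^{-r}/N)$ for $r\ge2$. Summing over pairs shows $N=\Omega(m^2)$.

Let $\phi(W)=\E|Y\cap W|/h$. This is a probability measure on $U$ with $\phi(W)=O(|W|/N)$. Let $\mathcal W=\{W:\phi(W)\ge1/3\}$. By convexity, $\Pr(Y\subseteq W)\ge3^{-h}-o(1)$ for $W\in\mathcal W$.

Form $\mathcal J$ by taking each $h$-set $T$ with no linked pair independently with probability $c'Nm^h\Pr(Y=T)$, where $c'>0$ is a small constant. By Chernoff's bound and a union bound, with high probability $\mathcal J$ has $\Theta(Nm^h)$ edges and every $W\in\mathcal W$ spans at least a $3^{-h}/2$ fraction of them.

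Put $p_0=m^{-h/(h-1)}$. The expected degree of an $r$-set is $O(p_0^{r-1}m^h)$, and $p_0^{r-1}m^h\ge1$. Delete all edges containing an $r$-set, for some $r$, of degree more than $Dp_0^{r-1}m^h$. By Markov's inequality, the expected fraction deleted is $O(1/D)$. For a large constant $D$ we get a hypergraph $\mathcal J$ to which the container theorem applies with constant parameters.

Choose an edge $e_T\supseteq T$ of $H$ for each $T\in\mathcal J$. Let $X$ contain each vertex of $U$ independently with probability $p=p_0\log m$. Note that $pN\to\infty$. The expected number of $T\in\mathcal J$ with $T\subsetneq e_T\cap X$ is $O(Nm^hp^h\cdot pm)=o(pN)$. Color $X$ using $m_2(H)\le h$, and then remove a vertex of each such $T$. What remains of the two color classes is independent in $\mathcal J$.

Hence, with high probability, there are disjoint $S_1,S_2\subseteq X$ of size $O(p_0N)$ such that only $o(pN)$ vertices of $X$ lie outside $g(S_1)\cup g(S_2)$. But this union has $\phi$-measure below $2/3$, so it misses $\Omega(N)$ vertices. The probability of that event is therefore at most
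\[
\sum_{S_1,S_2}p^{|S_1|+|S_2|}e^{-\Omega(pN)}=e^{o(pN)-\Omega(pN)}=o(1),
\]
a contradiction.
\end{proof}

\section{Semi-online coloring and flows}\label{semi}

\subsection{Coloring with a delay}

The offline coloring of a set may depend on all its vertices. However, the early layers have too few vertices for their colors to tell much about a typical later vertex. This yields a semi-online coloring.

\begin{lemma}\label{delay}
For every integer $s\ge1$ there are a random set $X\subseteq V$, a random red-blue coloring of $X$, and increasing $\sigma$-algebras $(\mathcal F_v)_{v\in V}$ such that:
\begin{enumerate}
\item $\Pr(v\in X\mid\mathcal F_v)=1/m$.
\item $\mathcal F_v$ determines the part of $X$ before $v$, and the colors of those $u\in X$ with $\ell(u)\le\ell(v)-s$.
\item If $\omega$ is drawn independently from $\mu$, then $X\cap e_\omega$ is a monochromatic set of size at least $h$ with probability at most $8\cdot2^{-s/2}$.
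\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0$ contain each vertex independently with probability $p=1/m$, and color it using $m_2(H)\le h$. Let $\mathcal F_v$ be generated by the information in item 2, for $X_0$. Put $p_v=\Pr(v\in X_0\mid\mathcal F_v)$, and let $I_v$ be the mutual information between the event $v\in X_0$ and $\mathcal F_v$.

By the chain rule, $\sum_{v\in V_\ell}I_v$ is at most the entropy of the colors in the layers up to $\ell-s$, given the part of $X_0$ before $V_\ell$. This is at most $p\,|\{u:\ell(u)\le\ell-s\}|$. Thus
\[
\sum_vw(v)I_v\le p\sum_u\ \sum_{\ell\ge\ell(u)+s}2^{-\ell}\le4p2^{-s}\sum_uw(u)\le8\cdot2^{-s}.
\]
Relative entropy dominates squared Hellinger distance, so $I_v\ge\E(\sqrt{p_v}-\sqrt p)^2$. Using Cauchy--Schwarz twice, we get $\E|p_v-p|\le2\sqrt{pI_v}$ and
\[
\sum_vw(v)\,\E|p_v-p|\le8\cdot2^{-s/2}.
\]

With fresh randomness, choose $U_v$ uniformly from $[0,p_v]$ if $v\in X_0$, and from $[p_v,1]$ otherwise. Add the $U_u$ with $u<v$ to $\mathcal F_v$. This leaves $p_v$ unchanged, and $U_v$ is uniform on $[0,1]$ given $\mathcal F_v$. Let $X=\{v:U_v<p\}$. Keep the colors on $X\cap X_0$ and make the rest blue. The two sets differ at $v$ with probability $\E|p_v-p|$, so the last display bounds the probability that they differ on $e_\omega$.
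\end{proof}

We say that $u$ is \emph{revealed at time} $v$ if $\ell(u)\le\ell(v)-s$. By items 1 and 2, given $\mathcal F_v$, any fixed set of $O(m)$ vertices from $v$ onward avoids $X$ with probability $\Omega(1)$.

\subsection{Flows between failures}

\begin{definition}
A \emph{flow} $\Phi$ is a measure on triples $(\omega,v,\omega')$ with $v\in e_\omega\cap e_{\omega'}$ and $x_\omega(v)=x_{\omega'}(v)$, such that
\[
\sum_{\omega'}\Phi(\omega,v,\omega')\le\mu(\omega),\qquad\sum_{\omega}\Phi(\omega,v,\omega')\le\mu(\omega').
\]
We call $\omega$ the \emph{source} and $\omega'$ the \emph{target}.

Given $\delta>0$ and a labeling of the nodes, the triple \emph{drops} a vertex $u<v$ if $u\in e_{\omega'}\setminus e_\omega$, the nodes $x_{\omega'}(u)$ and $x_{\omega'}(v)$ have the same label, and both edges have at most $\delta m$ vertices in $[u,v)$.

A set of triples is \emph{tame} if, for some constant $\delta>0$ and some labeling with a constant number of labels, the largest number of vertices dropped by one of its triples is $o(m)$.
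\end{definition}

The next lemma is the core of the proof. Roughly, it says that if the target avoids most of the past of the source, then the source must contain the recent vertices of the target that have the same label.

\begin{lemma}\label{key}
Let $\Phi$ be a flow and $\rho\ge0$ a constant. Let $A_\omega$ be spread sets, and put $\beta=\mu(A_\omega\ne\emptyset)$. Suppose that for every triple $(\omega,v,\omega')$ in the support, $v\in A_\omega$ and $e_{\omega'}$ contains at most $\rho m$ vertices of $A_\omega$ from the layers before that of $v$. Then for every constant $\varepsilon>0$ there is a tame set whose complement has mass at most $(h\rho\beta+\varepsilon)m$.
\end{lemma}

\begin{proof}
The union of two tame sets is tame: combine the labelings and take the smaller $\delta$. Choose tame sets $T_1\subseteq T_2\subseteq\cdots$ such that $\lim\Phi(T_r)/m$ tends to its supremum over all tame sets. By letting $r$ grow slowly along the sequence of hypergraphs, we get a set that contains every fixed $T_r$ and whose limiting mass is this supremum. Delete it from $\Phi$. Now \emph{no tame set has mass $\Omega(m)$}, and it suffices to show that the remaining mass is at most $(h\rho\beta+o(1))m$. Suppose that it is at least $(h\rho\beta+c)m$ for a constant $c>0$.

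Choose $s\to\infty$ so slowly that
\begin{equation}\label{slow}
s\,\E\max_\ell|A_\omega\cap V_\ell|=o(m),
\end{equation}
and take $X$ from Lemma \ref{delay}. We will force $h$ red vertices into a source edge, one at a time.

\medskip\noindent\emph{Chains.}
For $1\le t\le h$, a \emph{$t$-chain} is a tuple $\xi=(\omega,v_t,\omega_t,\dots,v_h,\omega_h)$ such that $\ell(v_b)\ge\ell(v_a)+s$ and $v_a\notin e_{\omega_b}$ whenever $a<b$. Its weight is
\[
\wt(\xi)=\mu(\omega)\prod_{a=t}^h\frac{\Phi(\omega,v_a,\omega_a)}{m\,\mu(\omega)}.
\]
Write $e=e_\omega$, $f_a=e_{\omega_a}$ and $Q=e\cup f_t\cup\dots\cup f_h$. The chains starting with a given triple have total weight at most $\Phi(\omega,v_t,\omega_t)/m$. In particular, the marginals of $\omega$ and of $\omega_t$ are at most $\mu$.

The $1$-chains have total weight $\Omega(1)$. Indeed, with probability at least $c/2$, the measure $\Phi(\omega,\cdot,\cdot)/\mu(\omega)$ has mass at least $(h\rho+c/2)m$, and it gives mass at most $1$ to each vertex. Choose $(v_h,\omega_h)$ from the last $cm/(4h)$ of this mass. Discard this portion, the vertices within $s$ layers before it, and the vertices of $f_h$. By \eqref{slow}, for all but an $o(1)$ measure of the $\omega$ we lose at most $(c/(4h)+\rho+o(1))m$. So we can continue in the same way with $(v_{h-1},\omega_{h-1}),\dots,(v_1,\omega_1)$.

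\medskip\noindent\emph{Ready chains and rich nodes.}
For a node $x$ with vertex $v$, let $d(x)=\mu(v\in e_\omega,\ x_\omega(v)=x)$. Then $\sum_xd(x)=m$. Fix $t$. We define two notions by recursion on $b$, using constants $\kappa_0,\kappa_1,\ldots>0$ to be chosen below.

A $t$-chain is \emph{$b$-ready at time $u$} if the vertices of $X\cap Q$ before $u$ consist, in order, of an \emph{old part} followed by $b$ vertices $u_0,\dots,u_{b-1}$, with the following properties.
\begin{itemize}
\item If $t=1$, the old part is empty. Otherwise it is revealed at time $u$ and ends with a vertex of $e$. Its vertices in $e$ are $t-1$ red vertices of $A_\omega$, and its vertices in $f_t\cup\dots\cup f_h$ are blue.
\item Each $u_a$ lies in $f_t\setminus e$, and the node $x_{\omega_t}(u_a)$ is $a$-rich.
\end{itemize}
If no time is mentioned, we mean $u=v_t$. A node $x$ is \emph{$b$-rich} if the $b$-ready $t$-chains with $x_\omega(v_t)=x$ have total weight at least $\kappa_bd(x)/m$. Readiness at time $u$, and the richness of a node with vertex $u$, are determined by $\mathcal F_u$.

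Let $P(t,b)$ be the statement that the expected weight of the $b$-ready $t$-chains is $\Omega(1)$. As $X$ avoids $Q$ with probability $\Omega(1)$, $P(1,0)$ holds.

\medskip\noindent\emph{$P(t,b)$ implies $P(t,b+1)$.}
The $b$-ready chains whose node $x_\omega(v_t)$ is not $b$-rich have weight at most $\kappa_b$. For a constant $\delta>0$, let $u^*$ be the first vertex such that $e$ and $f_t$ both have at most $\delta m$ vertices in $[u^*,v_t)$. Discard a chain if $X$ meets $f_t\cap[u^*,v_t)$, or if $X$ contains a vertex of $A_\omega$ before $v_t$ that is not revealed at time $u^*$. By \eqref{slow}, the expected weight discarded is at most $2\delta+o(1)$.

For small constants $\kappa_b$ and $\delta$, we are left with a random set $\Xi$ of $b$-ready chains at $b$-rich nodes, of expected weight $\Omega(1)$. Each of them is $b$-ready at every time in $[u^*,v_t]$.

Label each node by whether it is $b$-rich. Let $D(\xi)$ be the number of vertices dropped by the first triple of $\xi$. Then
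\[
\E\sum_{\xi\in\Xi}\wt(\xi)D(\xi)=\Omega(m).
\]
For otherwise, by Markov's inequality, some outcome would have chains of weight $\Omega(1)$ with $D(\xi)=o(m)$. Their first triples would form a tame set of mass $\Omega(m)$. It follows that
\[
\sum_\xi\wt(\xi)\sum_{\substack{u\in f_t\setminus e\\u<v_t}}
\Pr\bigl(\xi\text{ is $b$-ready at time }u,\ x_{\omega_t}(u)\text{ is $b$-rich}\bigr)=\Omega(m).
\]
The event here belongs to $\mathcal F_u$. Given it, $u$ is the only vertex of $X\cap Q$ in $[u,v_t)$ with probability $\Omega(1/m)$, and then $\xi$ is $(b+1)$-ready with $u_b=u$. For different $u$ these outcomes are disjoint. This proves $P(t,b+1)$.

\medskip\noindent\emph{$P(t,h)$ gives one more red vertex.}
Let $B_a(\omega')$ be the event that some red $u\in X\cap e_{\omega'}$ has an $a$-rich node $x_{\omega'}(u)$. Let $\pi_a$ be its probability when $\omega'$ is drawn from $\mu$.

Given that a chain is $h$-ready, with probability $\Omega(1)$ the set $X$ has no further vertex in $f_t$. Then either one of $u_0,\dots,u_{h-1}$ is red, or $X\cap f_t$ is a blue set of size at least $h$. The latter has expected weight $o(1)$ by Lemma \ref{delay}. So $\pi_a=\Omega(1)$ for some $a<h$. Take the least such $a$. By the definition of richness,
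\begin{equation}\label{palm}
\sum_\xi m\wt(\xi)\Pr(\xi\text{ is $a$-ready},\ v_t\in X,\ v_t\text{ is red})\ge\kappa_a\pi_a=\Omega(1).
\end{equation}

We remove two kinds of outcomes from this sum. First, for $a'<a$, those in which $u_{a'}$ is red contribute at most
\[
\E\bigl[\,|X\cap e_{\omega'}|\,1_{B_{a'}(\omega')}\bigr]\le\sqrt{2\pi_{a'}}=o(1).
\]
Second, put $Q'=e\cup f_{t+1}\cup\dots\cup f_h$, and consider the outcomes in which $X\cap Q'$ has a vertex $u>v_t$ with $\ell(u)<\ell(v_t)+s$. When the rest of the chain is fixed, there are at most $s|Q'|\max_\ell|A_\omega\cap V_\ell|$ such pairs $(v_t,u)$, and each lies in $X$ with probability $m^{-2}$. By \eqref{slow} these outcomes also contribute $o(1)$.

The remaining event is determined when the layers before $\ell(v_t)+s$ have passed. Given it, $X$ avoids the rest of $Q'$ with probability $\Omega(1)$. In that case $X\cap e$ consists of $t$ red vertices of $A_\omega$, the last of which is $v_t$, and all vertices of $X$ in $f_{t+1},\dots,f_h$ are blue and precede $v_t$.

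Now forget $(v_t,\omega_t)$. The sum of $m\wt(\xi)$ over $\omega_t$ is at most the weight of the shortened chain, or $\mu(\omega)$ if $t=h$. Also, $v_t$ is determined by $X\cap e$. So for $t<h$ we obtain $P(t+1,0)$. For $t=h$ we find that $X\cap e_\omega$ is a red set of size $h$ with probability $\Omega(1)$, contradicting Lemma \ref{delay}.
\end{proof}

We use Lemma \ref{key} mainly through the following consequence. Let $M_1,\dots,M_J$ be sets of (node, color) pairs. A vertex $v\in e_\omega$ is \emph{$j$-marked} in $\omega$ if $(x_\omega(v),\sigma_\omega(v))\in M_j$.

\begin{lemma}\label{descent}
Let $J$ and $0<\rho\le1/J$ be constants. Consider a set of failures of measure $\beta$ on which the sets $C_\omega$ are spread. Let $\Phi_1,\dots,\Phi_J$ be flows between incidences of these failures, each failure being a target in at most two of them. Suppose that for every triple $(\omega,v,\omega')$ of $\Phi_j$, the vertex $v$ is $j$-marked in $\omega$, and $\omega'$ has at most $\rho m$ $j$-marked vertices. Then for every constant $\varepsilon>0$ there is a real function $T$ on incidences such that $T(\omega',v)<T(\omega,v)$, except on triples of total mass at most
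\[
\bigl((h+5)\sqrt{J\rho}\,\beta+\varepsilon\bigr)m .
\]
\end{lemma}

\begin{proof}
By \eqref{history}, Lemma \ref{key} applies to $\Phi_j$, with $A_\omega$ the $j$-marked part of $C_\omega$. Discard mass $(hJ\rho\beta+\varepsilon/2)m$ so that the remaining triples form a tame set, with $N$ labels and parameter $\delta$.

Let $r=\lceil\eta m\rceil$, where the constant $\eta>0$ is small in terms of $J,N,\delta,\varepsilon$. Give each $u\in e_\omega$ the label of $x_\omega(u)$. Let $S(\omega,v)$ consist of the last $r$ vertices of $e_\omega$ before $v$ that have the label of $v$. Let $T(\omega,v)$ be the position of the first of them in the order $<$; if there are fewer than $r$, define it arbitrarily. Put $\theta=\sqrt{\rho/J}$. We discard four more kinds of triples from each $\Phi_j$.
\begin{enumerate}
\item Cut each edge into consecutive blocks of $\lfloor\delta m\rfloor$ vertices. Discard a triple if, in its source or target, $v$ has fewer than $r$ predecessors with its label in its block. Each edge has at most $2Nr/\delta$ such vertices, so in total we lose at most $\varepsilon m/4$.
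\item Discard the mass $o(m)$ on which \eqref{light} fails for the source or the target.
\item Discard a triple if $S(\omega,v)$ has fewer than $2\theta r$ $j$-marked vertices. Among $r$ consecutive vertices of one label, at most $2\theta r+1$ $j$-marked vertices $v$ have this property. So there are at most $3\theta m$ of them for each $\omega$ and $j$. We lose at most $3J\theta\beta m$.
\item Discard a triple if $S(\omega',v)$ has more than $\theta r$ $j$-marked vertices. Each vertex lies in at most $r$ of the sets $S(\omega',v)$, so there are at most $\rho m/\theta$ such $v$. We lose at most $2\rho\beta m/\theta$.
\end{enumerate}
The total loss is within the stated bound.

Suppose that a remaining triple has $T(\omega',v)\ge T(\omega,v)$. By item 1, each vertex of $S(\omega',v)$ is dropped or lies in $e_\omega$. By tameness, item 2 and \eqref{history}, all but $o(m)$ of these vertices lie in $e_\omega$ with the same label and the same marks, and hence lie in $S(\omega,v)$. Both sets have size $r$, so items 3 and 4 give $2\theta r\le\theta r+o(m)$, a contradiction.
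\end{proof}

\section{Ruling out balanced distributions}\label{end}

\begin{proof}[Proof of Theorem \ref{balanced}]
Since $\mu$ is balanced, at each node we can couple the incidences getting $j$, as sources, with the incidences wanting $j$, as targets. We use the product coupling and call the resulting flow $\Phi_j$. In $\sum_j\Phi_j$, every incidence has its full mass both as a source and as a target.

Let $\beta$ be the measure of the diffuse failures, $\Lambda$ the mass of all incidences, and $\Lambda_c$ the mass of the incidences of clustered failures.

\medskip\noindent\emph{Step 1: clustered failures carry little flow.}
Consider a triple of $\Phi_j$ with a clustered target. It has $\tau(v)=j$, and its source gets $j$. By the definition of $C_\omega$, the source is diffuse and $v\in e_\omega^\circ$. With \eqref{sizes}, this gives $(1-\beta)\gamma m\le\Lambda_c\le\beta m$. Hence
\begin{equation}\label{mass}
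\beta\ge\gamma/2,\qquad\beta m/2\le\Lambda\le2\beta m.
\end{equation}

First let $\alpha$ be a constant. The sets $e_\omega^\circ$ are spread by Lemma \ref{spread}. Apply Lemma \ref{key} to the part of $\Phi_j$ with clustered targets. For diffuse $\omega$ take $A_\omega=e_\omega^\circ\cap\sigma_\omega^{-1}(j)$, and otherwise take $A_\omega=\emptyset$. By \eqref{history} we can take $\rho=\gamma$.

Any tame set in this flow has mass $o(m)$. To see this, let it have $N$ labels and parameter $\delta$. The big pieces of a target meet at most $3/\alpha$ layers. Cut the parts of the target edge in these layers into at most $2/\delta+3/\alpha$ consecutive blocks, each lying in one layer and having at most $\delta m$ vertices. For any constant $\eta>0$, all but $N(2/\delta+3/\alpha)\lceil\eta m\rceil$ of their vertices have $\eta m$ predecessors with the same label in their block. If \eqref{light} holds for the source, all but $o(m)$ of these predecessors are dropped. As $\eta$ is arbitrary, the claim follows.

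Summing over $j$, we get $\Lambda_c\le(hK\gamma\beta+o(1))m$, and so
\begin{equation}\label{few}
\Lambda_c\le h\zeta^2\beta m.
\end{equation}
For each $r$, take $\alpha=1/r$ and pick a member of the sequence with $m\ge r^3$ that satisfies \eqref{few}. We continue with this new sequence. In it \eqref{few} holds and $\alpha\to0$. By Lemma \ref{spread}, the sets $C_\omega$ of the diffuse failures are now spread.

In the rest of the proof, the constants in $O_h(\cdot)$ depend only on $h$.

\medskip\noindent\emph{Step 2: the colors at each node fall into narrow bands.}
Apply Lemma \ref{descent} to the parts of the $\Phi_j$ between diffuse failures, with $J=K$ and $\rho=\gamma$, marking each vertex by its color. Extend $T$ arbitrarily to the other incidences. Let $\Lambda_x$ be the mass of the incidences at node $x$, and let $\epsilon_x$ be the mass of the triples at $x$ along which $T$ does not decrease. By \eqref{mass} and \eqref{few},
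\[
\sum_x\epsilon_x=O_h(\zeta)\Lambda.
\]

Represent the incidences at $x$ by consecutive subintervals of $[0,\Lambda_x]$, with lengths equal to their masses, in increasing order of $T$. Cut $[0,\Lambda_x]$ into $D=\lceil\zeta^{-1/2}\rceil$ equal \emph{bands}. The flow preserves length, so the same mass crosses each cut point in the two directions, and the upward mass is at most $\epsilon_x$. Thus the flow between different bands is at most $2D\epsilon_x$.

Suppose that in $\Phi_j$ at $x$, the source and the target lie in different bands with probability $p_j$. They are independent, so some band $b_x(j)$ contains the source with probability at least $1-p_j$. It then contains the target with probability at least $1-2p_j$. For colors with no flow, choose $b_x(j)$ arbitrarily. Apart from mass $6D\epsilon_x$, therefore, an incidence at $x$ lies in the band of the color it gets, and also in the band of the color it wants. This has two consequences.
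\begin{enumerate}
\item[(a)] The incidences whose two colors have different bands have total mass $O_h(\sqrt\zeta)\Lambda$.
\item[(b)] If at most one band is selected at each node, then the incidences getting a color of the selected band have total mass $O_h(\sqrt\zeta)\Lambda$.
\end{enumerate}

\medskip\noindent\emph{Step 3: the bands give a symmetric flow.}
Let $\Lambda_x(i)$ be the mass wanting $i$ at $x$. Let $N_x(i)$ be the set of incidences of diffuse failures at $x$ that want $i$ and get a color of band $b_x(i)$. Call $i$ \emph{good} at $x$ if $\Lambda_x(i)\ge\Lambda_x/(2K)$ and $N_x(i)$ has mass at least $\Lambda_x(i)/2$. By (a) and \eqref{few}, good colors are wanted by mass at least $\Lambda/3$ when $K$ is large.

For $q\in\{1,1/2,1/4,\dots\}$, let $R_x$ be the set of good colors with $q/2<\Lambda_x(i)/\Lambda_x\le q$. Then $q|R_x|\le2$. At most $\log_2(4K)$ values of $q$ occur, so we can fix one with
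\begin{equation}\label{scale}
\sum_xq|R_x|\Lambda_x\ge\frac{\Lambda}{3\log_2(4K)}.
\end{equation}

Choose independent random sets $I_1,I_2\subseteq[K]$, each containing every color independently with probability $q$. For $a=1,2$, let $i_a(x)$ be the least element of $I_a\cap R_x$, if there is one. In that case put into $M_a$ all pairs $(x,j)$ with $b_x(j)=b_x(i_a(x))$.

Wherever both $i_1(x)$ and $i_2(x)$ exist, send mass $q\Lambda_x/4$ from $N_x(i_1(x))$ to $N_x(i_2(x))$, in proportion to the masses of the incidences. Both sets have at least this much mass, so we get a flow $\Psi_1$. Let $\Psi_2$ be its reverse. In $\Psi_a$, the vertex is always $a$-marked in the source. Each $i_a(x)$ exists with probability at least $q|R_x|/3$. By \eqref{scale} and Cauchy--Schwarz, the expected mass of $\Psi_1$ is at least
\begin{equation}\label{lower}
\sum_x\Bigl(\frac{q|R_x|}{3}\Bigr)^2\frac{q\Lambda_x}{4}\ge\frac{q\Lambda}{324\log_2^2(4K)}.
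\end{equation}

Now we bound this expectation from above. By (b) and \eqref{sizes}, for every choice of $I_1$ the $1$-marked vertices of diffuse failures have total mass $O_h(\sqrt\zeta)\Lambda$. Since $I_2$ is independent of $I_1$, those in failures with $i_\omega\in I_2$ have expected mass $O_h(\sqrt\zeta)q\Lambda$. The same holds with the two indices exchanged.

Put $\rho=\zeta^{1/3}$. For $a=1,2$, delete every triple of $\Psi_a$ whose target has more than $\rho m$ $a$-marked vertices, together with its reverse. A failure $\omega$ receives mass at most $m\mu(\omega)$ in each flow. So by Markov's inequality the expected mass deleted is $O_h(\sqrt\zeta/\rho)q\Lambda=O_h(\zeta^{1/6})q\Lambda$.

For each of the finitely many choices of $I_1$ and $I_2$, Lemma \ref{descent} applies to what remains, with $J=2$. The failures involved are diffuse and have $i_\omega\in I_1\cup I_2$, so their expected measure is at most $2q\beta$. No function decreases along both a triple and its reverse. Hence the remaining mass of $\Psi_1$ is at most the exceptional mass in that lemma, whose expectation is $O_h(\sqrt\rho)q\beta m=O_h(\zeta^{1/6})q\Lambda$.

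Comparing with \eqref{lower}, we get
\[
\frac{1}{324\log_2^2(4K)}=O_h(\zeta^{1/6})=O_h\bigl((\log K)^{-13/6}\bigr),
\]
which is false for $K\ge K_0(h)$.
\end{proof}

\end{document}
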